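\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Vl}{\underline{V}_0}
\newcommand{\Vu}{\overline{V}_0}
\newcommand{\dl}{\underline{d}}
\newcommand{\du}{\overline{d}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\HF}{\mathit{HF}}
\newcommand{\bHF}{\mathbf{HF}}
\newcommand{\spinc}{\mathrm{spin}^c}

\title{The involutive concordance invariants of cables of all slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

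\begin{document}

\begin{abstract}
We compute the involutive concordance invariants of the $(p,q)$-cable of any knot for every $q$, removing the positivity hypothesis from the formula of Hendricks and Mallick. We also compute all of the invariants $V_s$ of a cable, and hence its $\nu^+$-invariant. The involutive formula holds for a larger class of satellites, which includes those with $1$-bridge braid patterns. The main tool is an exact formula for the effect of a full twist.
\end{abstract}

\maketitle

\section{Introduction}

Let $K_{p,q}$ be the $(p,q)$-cable of a knot $K$, with $p\geq2$ the longitudinal winding. The Levine--Tristram signatures \cite{Lit} and the invariants $\tau$ and $\varepsilon$ \cite{Hom} of $K_{p,q}$ are known for all $q$. For the invariants built from correction terms, the known closed formulas require $q>0$. In that range Wu \cite{Wu} computed $V_s(K_{p,q})$ for $0\le s\le pq/2$, and Hendricks and Mallick \cite{HMal} computed the involutive invariants $\Vl$ and $\Vu$ of Hendricks and Manolescu \cite{HMan}. Both arguments use the reducible surgery $S^3_{pq}(K_{p,q})$. When $q<0$ this is a negative surgery, so its correction terms record the invariants of the mirror of $K_{p,q}$, and these do not determine the invariants of $K_{p,q}$.

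In this paper we treat all cables. Write
\[
t_{p,q}=\operatorname{sgn}(q)\,V_0(T_{p,|q|}),\qquad \gamma=\frac{(p-1)(q-1)}2,
\]
and extend $V_s$ to negative indices by $V_{-s}=V_s+s$.

\begin{theorem}\label{thm:cable}
Let $K$ be a knot, let $p\ge2$, and let $q$ be an integer of either sign coprime to $p$.
\begin{enumerate}
\item If $p$ is odd, then
\[
\Vl(K_{p,q})=\max\{V_0(K_{p,q}),\ \Vl(K)+t_{p,q}\},\qquad \Vu(K_{p,q})=\Vu(K)+t_{p,q}.
\]
\item If $p$ is even, then $\Vl(K_{p,q})=V_0(K_{p,q})$ and $\Vu(K_{p,q})=t_{p,q}$.
\item For every $s\in\Z$,
\[
V_s(K_{p,q})=\max_{0\le k<p}\Big\{V_{\sigma_k}(K)-\sum_{0\le j<k}\sigma_j\Big\},\qquad\text{where }\ \sigma_k=\Big\lfloor\frac{s-\gamma+kq}{p}\Big\rfloor .
\]
If $q<0$ and $s\ge0$, this reduces to $V_s(K_{p,q})=V_{\lfloor (s-\gamma)/p\rfloor}(K)$.
\end{enumerate}
\end{theorem}

For $q>0$, parts (1) and (2) recover \cite[Theorem 1.1]{HMal}. For $q<0$, put $r=\lfloor (p-1)(|q|+1)/2p\rfloor$. The theorem then reads as follows.
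\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
q<0&\Vl(K_{p,q})&V_0(K_{p,q})&\Vu(K_{p,q})\\ \hline
p\text{ odd}&\max\{V_r(K),\ \Vl(K)-V_0(T_{p,|q|})\}&V_r(K)&\Vu(K)-V_0(T_{p,|q|})\\
p\text{ even}&V_r(K)&V_r(K)&-V_0(T_{p,|q|})
\end{array}
\]
In particular, for odd $p$ both the $(p,1)$- and the $(p,-1)$-cable preserve the triple $(\Vl,V_0,\Vu)$.

Wu \cite{Wu} showed that $\nu^+(K_{p,q})=p\nu^+(K)+\gamma$ for large $q$, and Sato \cite{Sato} proved the inequality $\nu^+(K_{p,q})\ge p\nu^+(K)+\gamma$ for all $q$. Part (3) gives the exact value.

\begin{corollary}\label{cor:nu}
For every knot $K$ and all coprime $p\ge2$ and $q$, we have $\nu^+(K_{p,q})=\max\{0,\ p\nu^+(K)+\gamma\}$.
\end{corollary}

The involutive part of Theorem~\ref{thm:cable} is a case of a satellite formula. Let $O$ be the unknot and let $-J$ denote the reversed mirror of $J$. An \emph{L-space knot} is a knot with a positive L-space surgery. Given a pattern $P$, let $P_n$ be the result of adding $n$ right-handed full twists. Call $P$ \emph{positively stable} if $P_n(O)$ is an L-space knot for all large $n$, and \emph{negatively stable} if $-P_{-n}(O)$ is an L-space knot for all large $n$. Cable patterns have both properties. So do all $1$-bridge braids, by \cite[Theorem 1.4]{GLV}.

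\begin{theorem}\label{thm:satellite}
Let $P$ be a pattern with winding number $w>0$, and let $K$ be any knot.
\begin{enumerate}
\item If $w$ is odd and $P$ is both positively and negatively stable, then
\[
\Vl(P(K))=\max\{V_0(P(K)),\ \Vl(K)+\Vu(P(O))\},\qquad \Vu(P(K))=\Vu(K)+\Vu(P(O)).
\]
\item If $w$ is even and $P$ is positively or negatively stable, then
\[
\Vl(P(K))=V_0(P(K)),\qquad \Vu(P(K))=\Vu(P(O)).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Chen, Zemke and Zhou \cite{CZZ} give an algorithm for the non-involutive knot Floer complex of these satellites, so the term $V_0(P(K))$ is computable from the complex of $K$. We do not determine the involution on the full knot Floer complex of $P(K)$. Example~\ref{ex:sharp} shows that part (1) fails for general braids, and also for patterns that are stable on only one side.
\end{remark}

Our strategy is to add full twists until the answer is known, and then remove them one at a time. Sato \cite{Sato} used twisting in this way to obtain his inequality. The new point is that nothing is lost at any step. For a stable pattern, the third term in the exact triangle of a full twist is an L-space, and this determines which non-torsion classes, and which conjugation-invariant ones, survive the twist. The shape of the formula in Theorem~\ref{thm:cable}(3) was suggested by the immersed curve description of cabling due to Hanselman and Watson \cite{HW}, although the proof does not use it.

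\subsection{Applications to the unknotting number}
Hendricks and Mallick combined their formula with a genus bound of Juh\'asz and Zemke \cite{JZ} to estimate the unknotting number $u$ of a positive cable. The same reasoning now applies to iterated cables whose parameters have mixed signs.

\begin{theorem}\label{thm:unknotting}
Let $L$ be obtained from $K$ by successively taking the $(p_i,q_i)$-cable for $i=1,\dots,k$, where every $p_i$ is odd. Put $t=\sum_i t_{p_i,q_i}$. Then
\[
u(L)\ge g_4(L)\ge \max\{2\Vl(K)+2t,\ -2\Vu(K)-2t\}-2 .
\]
\end{theorem}

\subsection{Organization}
Section~\ref{sec:background} collects the facts we need from Heegaard Floer theory. Section~\ref{sec:proofs} establishes the twisting formula and deduces the results above. Section~\ref{sec:examples} contains examples.

\section{Background on involutive Heegaard Floer homology}\label{sec:background}

We work over $\F=\F_2$, with the generator of $\HF^-(S^3)=\F[U]$ in degree $0$. All closed three-manifolds to which we apply Floer homology are rational homology spheres.

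Let $\ell\colon \HF^-(Y,\fs)\to\HF^\infty(Y,\fs)\cong\F[U,U^{-1}]$ be the localization map. A \emph{lift} of a nonzero homogeneous element $\theta\in \HF^\infty(Y,\fs)$ is a homogeneous $y$ with $\ell y=\theta$. A lift exists exactly when $\deg\theta\le d(Y,\fs)$. Conjugation induces an involution $\iota$ of $\HF^-(Y)$ which exchanges the summands for $\fs$ and $\bar\fs$. If $\fs=\bar\fs$, then $\theta$ has an $\iota$-invariant lift exactly when $\deg\theta\le\dl(Y,\fs)$ \cite[Lemma 2.12]{HMZ}, and $\du(Y,\fs)=-\dl(-Y,\fs)$ \cite{HMan}. If $\mathsf d$ stands for either $\dl$ or $\du$, then by \cite[Proposition 1.3]{HMZ}, omitting $\spinc$ structures,
\begin{equation}\label{eq:sum}
\mathsf d(Y_1)+\dl(Y_2)\le \mathsf d(Y_1\#Y_2)\le \mathsf d(Y_1)+\du(Y_2).
\end{equation}

A homogeneous class in $\HF^-(Y,\fs)$ is \emph{even} if its degree is congruent to $d(Y,\fs)$ modulo $2$, and \emph{odd} otherwise. Odd classes are torsion, and an L-space has none.

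Let $W\colon Y_1\to Y_2$ be a cobordism consisting of one $2$-handle. We use the following facts from \cite{OSabs,OStri}. The cobordism maps satisfy $\iota F_{W,\ft}=F_{W,\bar\ft}\,\iota$. If $W$ is positive definite, they reverse parity. If $W$ is negative definite, $F_{W,\ft}$ preserves parity, has degree $\deg\ft=(c_1(\ft)^2+1)/4$, and is an isomorphism on $\HF^\infty$. So for $W$ negative definite and $\ft=\bar\ft$ we have
\begin{equation}\label{eq:mono}
\mathsf d(Y_2,\ft|_{Y_2})\ge \mathsf d(Y_1,\ft|_{Y_1})+\tfrac14 .
\end{equation}

Let $X_N(J)$ be the trace of $N$-surgery on a knot $J$, and let $\Sigma$ generate its second homology. Write $[s]$ for the restriction to $S^3_N(J)$ of the $\spinc$ structure with $\langle c_1,\Sigma\rangle=2s-N$. Put $e_N(s)=\frac{(2s-N)^2-N}{4N}$. For $N>0$ and $|s|\le N/2$, the formulas of Ni and Wu \cite{NW} and of Hendricks, Hom, Stoffregen and Zemke \cite[Proposition 1.7]{HHSZ} give
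\begin{equation}\label{eq:surgery}
d(S^3_N(J),[s])=e_N(s)-2V_s(J),\qquad \mathsf d(S^3_N(J),[0])=\tfrac{N-1}4-2\mathsf V(J).
\end{equation}
Here and below, $(\mathsf d,\mathsf V)$ is either $(\dl,\Vl)$ or $(\du,\Vu)$. Reversing orientation, for $N<0$ we get
\begin{equation}\label{eq:negsurgery}
\dl(S^3_N(J),[0])=\tfrac{N+1}4+2\Vu(-J),\qquad \du(S^3_N(J),[0])=\tfrac{N+1}4+2\Vl(-J).
\end{equation}
We also recall that $\Vu\le V_0\le\Vl$ and $0\le V_{s+1}\le V_s\le V_{s+1}+1$. Moreover $V_s(J)=0$ if and only if $s\ge\nu^+(J)$, and $\nu^+(J)\le g(J)$, with equality for L-space knots.

The next lemma is contained in the computations of \cite[Section 7]{HMan}. We include a short argument.

\begin{lemma}\label{lem:Lspace}
If $J$ is an L-space knot, then $\Vl(J)=\Vu(J)=V_0(J)$ and $\Vu(-J)=-V_0(J)$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:surgery}, since $\dl=d=\du$ for an L-space. For the second, the surgery formula \cite{OSint} presents $\HF^-(S^3_{-1}(J))$ by generators $x_s$, for $s\in\Z$, and relations $U^{V_{-s}}x_s=U^{V_s}x_{s+1}$. The $x_s$ are the images of $1\in\HF^-(S^3)$ under the maps of the trace, so $\deg x_s=-s(s-1)$ and $\iota x_s=x_{1-s}$. In degree $-2k$, the distinct elements of the form $U^jx_s$ are a basis which $\iota$ permutes. There is a fixed basis element exactly when $k\ge V_0(J)$. A class is non-torsion exactly when it is a sum of an odd number of basis elements. Hence $\dl(S^3_{-1}(J))=-2V_0(J)$, and \eqref{eq:negsurgery} finishes the proof.
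\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{A formula for a full twist}
Let $J$ be a knot and $c$ a disjoint unknot with linking number $w>0$. Surgery on $c$ with coefficient $-1$ performs a right-handed full twist, taking $J$ to a knot $J^+$. Let $Z_N$ be the $(N,0)$-surgery on $J\cup c$, so that $|H_1(Z_N)|=w^2$. Put $\delta=(w^2-1)/8$.

\begin{theorem}\label{thm:twist}
Suppose that $Z_N$ is an L-space for every $N\in\Z$.
\begin{enumerate}
\item[(a)] For all $s\in\Z$, we have
$\displaystyle V_s(J)=\max_{i\in\Z}\big\{V_{s+w(w-1-2i)/2}(J^+)-\tfrac{i(i+1)}2\big\}$.
\item[(b)] If $w$ is odd, then $\Vl(J)=\max\{V_0(J),\Vl(J^+)-\delta\}$ and $\Vu(J)=\Vu(J^+)-\delta$.
\item[(c)] If $w$ is even, then $\Vl(J)=V_0(J)$.
\end{enumerate}
\end{theorem}

We assume the hypothesis of the theorem throughout this subsection. Put $N'=N+w^2$, and suppose that $N>0$ or $N'<0$. The manifolds
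\[
Y=S^3_N(J),\qquad Y'=S^3_{N'}(J^+),\qquad Z=Z_N
\]
are the surgeries on $c\subset Y$ with coefficients $\infty$, $-1$ and $0$. With coefficients completed to $\F[[U]]$, there is an exact triangle \cite[Theorem 9.1]{OSprop}, \cite[Section 2]{MO}
\[
\bHF^-(Y)\xrightarrow{\,F\,}\bHF^-(Y')\xrightarrow{\,F'\,}\bHF^-(Z)\xrightarrow{\,F''\,}\bHF^-(Y).
\]
The maps are induced by $2$-handle cobordisms $W$, $W'$, $W''$, summed over all $\spinc$ structures, so they commute with $\iota$. From the linking matrix of $J\cup c$, the intersection forms of these cobordisms have the signs of $-N'/N$, $-N'$ and $N$ respectively. Write $H(\cdot)$ for the even part of $\bHF^-(\cdot)$. The module $\bHF^-(Z)=H(Z)$ is torsion-free, and odd classes are torsion. We therefore obtain exact sequences
\begin{align}
&0\to H(Y)\xrightarrow{\,F\,} H(Y')\xrightarrow{\,F'\,} H(Z)&&\text{if }N>0,\label{eq:pos}\\
&0\to H(Z)\xrightarrow{\,F''\,} H(Y)\xrightarrow{\,F\,} H(Y')\to0&&\text{if }N'<0.\label{eq:neg}
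\end{align}

Next we list the $\spinc$ structures on $W$. We have $X_N(J)\cup W\cong X_{N'}(J^+)\#\overline{\mathbb{CP}}{}^2$. The two handles give classes $\Sigma$ and $E$ with $\Sigma^2=N$, $\Sigma\cdot E=w$ and $E^2=-1$, and $\Sigma+wE$ generates $H_2(X_{N'}(J^+))$. Fix $s$, and for $i\in\Z$ let $k_i$ be the characteristic covector with
\[
k_i(\Sigma)=2s-N,\qquad k_i(E)=-(2i+1).
\]
The corresponding structures $\ft_i$ on $W$ are distinct, and they are all of the $\spinc$ structures that restrict to $[s]$ on $Y$. Evaluating $k_i$ on $\Sigma+wE$, and computing $k_i^2$ in the basis $\Sigma+wE,\,E$, gives
\begin{equation}\label{eq:ti}
\ft_i|_{Y'}=[u_i],\qquad u_i=s+\tfrac{w(w-1-2i)}2,\qquad \deg\ft_i=e_{N'}(u_i)-e_N(s)-i(i+1).
\end{equation}
If $s=0$, then $-k_i-2PD[\Sigma]=k_{w-1-i}$, and so $\bar\ft_i=\ft_{w-1-i}$. In that case no $\ft_i$ is self-conjugate when $w$ is even. When $w$ is odd, only $\ft_{(w-1)/2}$ is self-conjugate. It has degree $1/4$ and restricts to $[0]$ on $Y'$.

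\begin{lemma}\label{lem:pos}
Let $N>0$. Then $d(Y,[s])=\min_i\{d(Y',[u_i])-\deg\ft_i\}$, and
\[
\dl(Y,[0])=\begin{cases}\min\{d(Y,[0]),\ \dl(Y',[0])-\frac14\}&\text{if $w$ is odd,}\\ d(Y,[0])&\text{if $w$ is even.}\end{cases}
\]
\end{lemma}

\begin{proof}
Let $\theta\in\HF^\infty(Y,[s])$ be nonzero and homogeneous, and put $\theta_i=F_{W,\ft_i}\theta\ne0$. If $\theta$ has a lift, then so does every $\theta_i$.

Conversely, suppose that each $\theta_i$ has a lift $y_i$. Since $\deg\ft_i\to-\infty$ as $|i|\to\infty$, the sum $y'=\sum_i y_i$ converges in $H(Y')$, and $\ell y'=F\theta$. Thus $\ell F'y'=F'F\theta=0$. As $H(Z)$ is torsion-free, $F'y'=0$. By \eqref{eq:pos} there is a unique $y\in H(Y)$ with $Fy=y'$. The map $F$ remains injective after localization, so $\ell y=\theta$. The component of $y$ in the $\spinc$ structure and degree of $\theta$ is then a lift of $\theta$. This proves the first formula.

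Now let $s=0$. Suppose that $\theta$ has a lift and, if $w$ is odd, that $\theta_{(w-1)/2}$ has an invariant lift. Since $\iota\theta_i=\theta_{w-1-i}$, we may choose the lifts $y_i$ so that $\iota y_i=y_{w-1-i}$ for all $i$. Then $y'$ is invariant. By uniqueness $y$ is invariant, and so $\theta$ has an invariant lift. This proves the inequality $\ge$ in the second formula. The opposite inequality follows from $\dl\le d$ and \eqref{eq:mono}.
\end{proof}

\begin{lemma}\label{lem:neg}
Let $N$ be odd and $N'<0$.
\begin{enumerate}
\item If $w$ is odd, then $\dl(Y',[0])=\dl(Y,[0])+\frac14$.
\item If $w$ is even, then $W''$ has a unique spin structure $\fu$, and $\dl(Y,[0])=d(Z,\fu|_Z)+\frac14$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $T(\cdot)=\ker(1+\iota)/\operatorname{im}(1+\iota)$ for the Tate cohomology of $\iota$ acting on $H(\cdot)$. The sequence \eqref{eq:neg} gives an exact triangle
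\[
T(Z)\xrightarrow{\,F''\,}T(Y)\xrightarrow{\,F\,}T(Y')\xrightarrow{\,\partial\,}T(Z).
\]
We make three observations. First, only self-conjugate $\spinc$ structures contribute to these groups. The same holds for the maps $F$ and $F''$, because $F_{\ft}y+F_{\bar\ft}y=(1+\iota)F_{\ft}y$ when $y$ is invariant. Second, each self-conjugate $\fs$ contributes one copy of $\F((U))$ to $U^{-1}T$. The image of $T$ in this copy is generated over $\F[[U]]$ by the element of degree $\dl(\,\cdot\,,\fs)$. Third, $T(Z)$ is torsion-free, since $Z$ is an L-space. Note also that $[0]$ is the only self-conjugate structure on $Y$, as $N$ is odd.

Suppose that $w$ is odd. The localization of $F$ is then a homogeneous isomorphism of degree $1/4$ from $U^{-1}T(Y)$ onto the $[0]$-summand of $U^{-1}T(Y')$. If $y'$ lies in the $[0]$-summand of $T(Y')$, it follows that $\partial y'$ vanishes after localization. Hence $\partial y'=0$, and $y'$ is in the image of $F$. So the isomorphism carries the image of $T(Y)$ onto the image of the $[0]$-summand of $T(Y')$. This proves (1).

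Suppose that $w$ is even. Then $F=0$ on $T(Y)$, so $F''$ is onto $T(Y)\neq0$. Thus $W''$ has a self-conjugate $\spinc$ structure, and is therefore spin. The group $H_1(W'')$ is a quotient of $H_1(Y)$, so it has odd order. Hence there is just one spin structure $\fu$ and just one self-conjugate $\spinc$ structure on $W''$. As $W''$ is negative definite, the image of $F''$ in $U^{-1}T(Y)$ is generated in degree $d(Z,\fu|_Z)+\frac14$. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twist}]
Fix $s$ and take $N$ large and positive. For $u\in\Z$ put $\widetilde V_u=\frac12\big(e_{N'}(u)-d(Y',[u])\big)$. Lemma~\ref{lem:pos}, together with \eqref{eq:surgery} and \eqref{eq:ti}, gives
\[
V_s(J)=\max_i\big\{\widetilde V_{u_i}-\tfrac{i(i+1)}2\big\}.
\]
If $|u|\le N'/2$, then $\widetilde V_u=V_u(J^+)$. Every correction term of $Y'$ is at least $-\frac14-2V_0(J^+)$. So if $|u|>N'/2$, both $\widetilde V_u$ and $V_u(J^+)$ are at most $u^2/N'+|u|+V_0(J^+)$. Now $|u_i|\le w|i|+C$ with $C$ independent of $N$. For $N$ large, an index $i$ with $|u_i|>N'/2$ therefore contributes a negative term, whether we use $\widetilde V_{u_i}$ or $V_{u_i}(J^+)$. Since $V_s(J)\ge0$, part (a) follows.

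The statements about $\Vl$ in (b) and (c) follow directly from Lemma~\ref{lem:pos} and \eqref{eq:surgery}.

For $\Vu$, consider the link $(-J^+)\cup c$. A right-handed twist takes $-J^+$ to $-J$, and the $(N,0)$-surgery on this link is the L-space $-Z_{-N-w^2}$. Applying Lemma~\ref{lem:neg}(1) to it and using \eqref{eq:negsurgery}, we get
\[
\tfrac{N+w^2+1}4+2\Vu(J)=\tfrac{N+1}4+2\Vu(J^+)+\tfrac14 .
\]
That is, $\Vu(J)=\Vu(J^+)-\delta$.
\end{proof}

\subsection{The satellite formula}
Take $J=P(K)$, and let $c$ be a meridian of $K$ lying outside the companion solid torus. Then $J^+=P_1(K)$. Let $M_N$ be the result of $N$-surgery on $P$ in the solid torus, and let $\mu\subset\partial M_N$ be the meridian of that solid torus. By the light bulb trick, $0$-surgery on $c$ turns the exterior of $K$ into a solid torus with meridian $\mu$. So $Z_N$ is the Dehn filling $M_N(\mu)$, which does not depend on $K$.

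The next lemma is a version of an observation of Baker and Motegi \cite{BM}.

\begin{lemma}\label{lem:Z}
If $w>0$ and $P$ is positively or negatively stable, then $Z_N$ is an L-space for all $N$.
\end{lemma}

\begin{proof}
By mirroring we may assume that $P$ is positively stable. Take $K=O$. The manifolds $S^3_{N+nw^2}(P_n(O))$ are fillings of $M_N$ along slopes which converge to $\mu$ as $n\to\infty$. A right-handed full twist raises $\nu^+$ by at most $w(w-1)/2$ \cite[Theorem 1.2]{Sato}. So for large $n$,
\[
2g(P_n(O))=2\nu^+(P_n(O))\le 2\nu^+(P(O))+nw(w-1)\le N+nw^2,
\]
and these fillings are L-spaces. By Rasmussen and Rasmussen \cite{RR}, if a rational homology solid torus has two L-space filling slopes, then its set of L-space slopes is a closed interval or the complement of the rational longitude. The slope $\mu$ is not the rational longitude, because $|H_1(Z_N)|=w^2$. Hence $\mu$ is an L-space slope.
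\end{proof}

Theorem~\ref{thm:twist} therefore applies to every $P_n(K)$. To start the descent we need the following bounds, which hold for any pattern of odd winding number. The cobordism in the proof was used by Roberts \cite{Rob} to study $\tau$.

\begin{proposition}\label{prop:bounds}
Let $P$ have odd winding number $w>0$, and let $a\ge2$ and $b$ be integers. For $\mathsf V=\Vl$ or $\Vu$,
\[
\mathsf V(K)-\Vl(-P_b(O))\ \le\ \mathsf V(P_{a+b}(K))-a\delta\ \le\ \mathsf V(K)+\Vl(P_b(O)).
\]
\end{proposition}

\begin{proof}
For $\epsilon=\pm1$, consider $X=X_a(K)\natural X_\epsilon(P_b(O))$, with handle classes $A$ and $\Sigma$. Slide the solid torus containing $P_b(O)$ over $K$. This turns $P_b(O)$ into $P_{a+b}(K)$, with framing $m=\epsilon+aw^2>0$ and handle class $\Sigma'=\Sigma+wA$. So $X=X_m(P_{a+b}(K))\cup Q$, where
\[
Q\colon S^3_m(P_{a+b}(K))\longrightarrow S^3_a(K)\#S^3_\epsilon(P_b(O))
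\]
consists of one $2$-handle and has signature $(1+\epsilon)-1=\epsilon$.

Since $w$ is odd, $-PD[\Sigma']$ is characteristic. The associated $\spinc$ structure is self-conjugate on $Q$, because $PD[\Sigma']$ restricts trivially to $Q$. The covector takes the value $-m$ on $\Sigma'$ and the value $-wa\equiv-a \pmod{2a}$ on $A$. So the structure restricts to $[0]$ on $S^3_m(P_{a+b}(K))$ and on $S^3_a(K)$.

For $\epsilon=1$, reverse the orientation of $Q$ and turn it around, so that it is negative definite. Then \eqref{eq:sum}, \eqref{eq:mono} and \eqref{eq:surgery} give
\[
\tfrac{aw^2}4-2\mathsf V(P_{a+b}(K))\ \ge\ \tfrac{a-1}4-2\mathsf V(K)-2\Vl(P_b(O))+\tfrac14 .
\]
For $\epsilon=-1$, the cobordism $Q$ is already negative definite. Using \eqref{eq:negsurgery} as well, we get
\[
\tfrac{aw^2-2}4-2\mathsf V(P_{a+b}(K))+\tfrac14\ \le\ \tfrac{a-1}4-2\mathsf V(K)+2\Vl(-P_b(O)).
\]
These are the two required inequalities.
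\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:satellite}]
\textit{Case 1: $w$ is odd.} Put $\kappa_n=\Vu(P_n(O))$. By Theorem~\ref{thm:twist}(b), $\kappa_n=\kappa_0+n\delta$. Choose $b_-<b_+$ so that $P_{b_+}(O)$ and $-P_{b_-}(O)$ are L-space knots. Lemma~\ref{lem:Lspace} gives
\[
\Vl(P_{b_+}(O))=\kappa_{b_+},\qquad -\Vl(-P_{b_-}(O))=\kappa_{b_-}.
\]
For $n\ge b_++2$, apply the upper bound of Proposition~\ref{prop:bounds} with $b=b_+$ and the lower bound with $b=b_-$, in each case with $a=n-b$. The two bounds agree, so
\[
\Vl(P_n(K))=\Vl(K)+\kappa_n,\qquad \Vu(P_n(K))=\Vu(K)+\kappa_n .
\]
As $V_0\le\Vl$, the theorem holds for $P_n$ when $n$ is large.

Now suppose that it holds for $P_{n+1}$. Theorem~\ref{thm:twist}(b) gives $\Vu(P_n(K))=\Vu(K)+\kappa_n$ and
\[
\Vl(P_n(K))=\max\{V_0(P_n(K)),\ V_0(P_{n+1}(K))-\delta,\ \Vl(K)+\kappa_n\}.
\]
The middle entry is the term $i=(w-1)/2$ of Theorem~\ref{thm:twist}(a) with $s=0$, so it is at most the first entry. Hence the theorem holds for $P_n$, and by downward induction it holds for $P_0=P$.

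\textit{Case 2: $w$ is even.} The formula for $\Vl$ is Theorem~\ref{thm:twist}(c). Mirroring exchanges the two kinds of stability. So by \eqref{eq:negsurgery}, to prove the formula for $\Vu$ it suffices to show that $\dl(Y,[0])$ is independent of $K$, where $Y=S^3_N(P(K))$ and $N<-w^2$ is odd. By Lemma~\ref{lem:neg}(2), this number is $d(Z_N,\fu|_{Z_N})+\frac14$. We have seen that $Z_N$ is independent of $K$, so it remains to check that $\fu|_{Z_N}$ is too.

A spin structure on $M_N$ extends over the exterior of $K$ exactly when it is the bounding structure on the longitude of the solid torus. This condition does not involve $K$. Since $Y$ has only one spin structure, only one spin structure on $M_N$ satisfies it. The cobordism $W''$ contains $M_N\times[0,1]$, so $\fu|_{Z_N}$ restricts to this structure on $M_N$. Finally, a spin structure on $Z_N$ is determined by its restriction to $M_N$.
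\end{proof}

\subsection{The cabling formula}
We will use Wu's formula \cite[Lemmas 4.1 and 5.1]{Wu}. For $q>0$ and $0\le s\le pq/2$, it states that
\begin{equation}\label{eq:Wu}
V_s(K_{p,q})=V_s(T_{p,q})+\max\big\{V_{\lfloor\varphi/p\rfloor}(K),\ V_{\lfloor(p+q-1-\varphi)/p\rfloor}(K)\big\},
\end{equation}
where $\varphi\equiv s-\gamma\pmod q$ and $0\le\varphi<q$. (The arXiv version of Lemma 5.1 has a misprinted factor of $2$ before the maximum. The surgery identities from which it is deduced there give \eqref{eq:Wu}.)

\begin{proof}[Proof of Theorem~\ref{thm:cable}]
Lemma~\ref{lem:Lspace} gives $\Vu(T_{p,q})=t_{p,q}$, so parts (1) and (2) follow from Theorem~\ref{thm:satellite}.

For (3), abbreviate $V_n=V_n(K)$. Write $\phi_k=V_{\sigma_k}-\sum_{j<k}\sigma_j$ and $f_q(s)=\max_k\phi_k$. The numbers $s-\gamma+kq$ with $0\le k<p$ form a complete residue system modulo $p$, which gives $\sum_k\sigma_k=s$. Direct substitution gives $\sigma_k(-s)=-\sigma_{p-1-k}(s)$. From $V_{-n}=V_n+n$ we obtain
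\begin{equation}\label{eq:phi}
\phi_k=V_{-\sigma_k}-\sum_{j\le k}\sigma_j,\qquad \phi_{k+1}-\phi_k=V_{\sigma_{k+1}}-V_{-\sigma_k}.
\end{equation}
Consequently $f_q(-s)=f_q(s)+s$. Moreover $\phi_{k+1}\ge\phi_k$ if $\sigma_k+\sigma_{k+1}\le0$, and $\phi_{k+1}\le\phi_k$ if $\sigma_k+\sigma_{k+1}\ge0$.

\textit{Step 1: the formula holds for $q\ge p(2g(K)+1)$.} By symmetry we may assume $s\ge0$. The $\sigma_k$ are non-decreasing and $\sigma_{p-1}\ge0$. Let $m$ be the number of negative $\sigma_k$. By \eqref{eq:phi} the maximum is attained at $k=m-1$ or $k=m$, so
\[
f_q(s)=\sum_{j<m}|\sigma_j|+\max\{V_{\sigma_m},V_{-\sigma_{m-1}}\},
\]
where the second entry is omitted if $m=0$. The sum counts the numbers $ap+jq<\gamma-s$ with $a\ge0$ and $0\le j<p$. These are the elements of the semigroup $\langle p,q\rangle$ less than $\gamma-s$, so the sum is $V_s(T_{p,q})$. There are three cases.
\begin{itemize}
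\item If $m\ge1$, then $s<\gamma$ and $\varphi=s-\gamma+mq$. Thus $\sigma_m=\lfloor\varphi/p\rfloor$ and $-\sigma_{m-1}=\lfloor(p+q-1-\varphi)/p\rfloor$, and $f_q(s)$ agrees with \eqref{eq:Wu}.
\item If $m=0$ and $s\le pq/2$, then $\varphi=s-\gamma\le(p+q-1)/2$. The maximum in \eqref{eq:Wu} is then its first entry $V_{\sigma_0}$, and the two sides again agree.
\item If $s>pq/2$, then $s-\gamma>pg(K)$. So $m=0$, $\sigma_0\ge g(K)$ and $s>g(K_{p,q})$, and both sides vanish.
\end{itemize}

\textit{Step 2: if the formula holds for $q+p$, then it holds for $q$.} Replacing $(q,s)$ by $(q+p,u_i)$, with $u_i=s+p(p-1-2i)/2$, replaces $\sigma_k$ by $\sigma_k+k-i$. Put $n=k-i$. Then $\sum_{j<k}(j-i)+i(i+1)/2=n(n-1)/2$. By Theorem~\ref{thm:twist}(a),
\[
V_s(K_{p,q})=\max_{0\le k<p}\ \max_{n\in\Z}\Big\{V_{\sigma_k+n}-\tfrac{n(n-1)}2-\sum_{j<k}\sigma_j\Big\}.
\]
For $n\ge0$ we have $V_{\sigma_k+n}\le V_{\sigma_k}$. For $n<0$ we have $V_{\sigma_k+n}\le V_{\sigma_k}+|n|$ and $n(n-1)/2\ge|n|$. So the inner maximum is attained at $n=0$, and $V_s(K_{p,q})=f_q(s)$. Steps 1 and 2 prove the formula for all $q$.

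\textit{Step 3: the case $q<0$ and $s\ge0$.} Now the $\sigma_k$ are non-increasing. By \eqref{eq:phi}, the sequence $\phi_k$ first weakly decreases and then weakly increases, so $f_q(s)=\max\{\phi_0,\phi_{p-1}\}$. Since $p\ge2$, we have $\sigma_0(-s)\ge\sigma_0(s)-s$. Therefore
\[
\phi_{p-1}=V_{\sigma_0(-s)}-s\le V_{\sigma_0(s)-s}-s\le V_{\sigma_0(s)}=\phi_0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nu}]
Let $s\ge0$. We claim that $V_s(K_{p,q})=0$ if and only if $V_{\sigma_0}(K)=0$. For $q<0$ the two numbers are equal. For $q>0$ we have $V_s(K_{p,q})\ge\phi_0=V_{\sigma_0}(K)$. If $\phi_0$ vanishes, then $\sigma_k\ge\nu^+(K)\ge0$ for all $k$, so every $\phi_k\le0$. This proves the claim. Finally, $\sigma_0\ge\nu^+(K)$ if and only if $s\ge p\nu^+(K)+\gamma$.
\end{proof}

\subsection{The unknotting number}
\begin{proof}[Proof of Theorem~\ref{thm:unknotting}]
Iterating Theorem~\ref{thm:cable}(1) gives $\Vl(L)\ge\Vl(K)+t$ and $\Vu(L)=\Vu(K)+t$. By \cite[Theorem 1.7]{JZ}, both $\Vl(L)$ and $-\Vu(L)$ are at most $\lceil (g_4(L)+1)/2\rceil\le g_4(L)/2+1$. Since $u\ge g_4$, the theorem follows.
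\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}
The knots $T_{2,3}$ and $T_{2,5}$ both have $(\Vl,V_0,\Vu)=(1,1,1)$, so their positive odd cables have equal involutive invariants. For the $(3,-2)$-cable we have $r=1$ and $t_{3,-2}=-1$. Since $V_1(T_{2,3})=0$ and $V_1(T_{2,5})=1$, the two cables have triples $(0,0,0)$ and $(1,1,0)$. So for negative odd cables the term $V_r(K)$ cannot be avoided.
\end{example}

\begin{example}
For odd $n\ge3$, the knot $K_n=-2T_{2n,2n+1}\#T_{2n,4n+1}$ has $\Vl(K_n)=n$ and $V_0(K_n)=0$; see \cite[Example 4.1]{HMal} and \cite{HHSZ2}. For $p$ odd and $q<0$ we obtain
\[
\Vl((K_n)_{p,q})=\max\{0,\ n-V_0(T_{p,|q|})\}.
\]
Thus the second entry of the maximum in Theorem~\ref{thm:cable}(1) is also needed. By Theorem~\ref{thm:unknotting}, every iterated cable of $K_n$ with parameters $(p_i,\pm1)$, with all $p_i$ odd and any choice of signs, has slice genus and unknotting number at least $2n-2$.
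\end{example}

\begin{example}\label{ex:sharp}
Let $P$ be the core of the solid torus with a local right-handed trefoil tied in it. Then $w=1$ and $P_n(O)=T_{2,3}$ for all $n$, so $P$ is positively but not negatively stable. For $K=T_{2,3}$,
\[
\Vu(P(K))\le V_0(T_{2,3}\#T_{2,3})=1<2=\Vu(K)+\Vu(P(O)).
\]
So Theorem~\ref{thm:satellite}(1) requires stability on both sides.

Nor is it enough for $P$ to be a braid. Let $P$ be a closed $3$-braid with $P(O)$ the figure-eight knot, whose triple $(\Vl,V_0,\Vu)$ is $(1,0,0)$ \cite{HMan}. For $K=O$ the formula would predict $\Vl(P(O))=0$.
\end{example}

\end{document}
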